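\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Small automata for rational subsets\\ characterize virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20F10, 20F65, 68Q45

\medskip
Keywords: virtually free groups, Stallings sections, Benois' Theorem, state complexity
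\end{center}

\begin{abstract}
Silva, Soler-Escriv\`a and Ventura proved that a f.g.\ group has a Stallings section if and only if it is virtually free. We show that their axioms can be replaced by a bound on the size of automata, and we find the optimal bound. A f.g.\ group is virtually free as soon as, for some rational section, every acyclic graph with $n$ vertices has a completion with $o(n\log n)$ vertices. Hyperbolic surface groups attain the order $n\log n$. We also prove that the virtually free groups are exactly the f.g.\ groups in which Benois' Theorem holds with a linear number of vertices.
\end{abstract}

\section{Introduction}

Two classical constructions make a finite automaton over a free group read reduced words: the foldings of Stallings \cite{Sta2}, for subgroups, and the saturation of Benois \cite{Ben}, for rational subsets. Both work for all pairs of vertices at once, and neither creates a vertex.

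To carry this over to a group $G$, Silva, Soler-Escriv\`a and Ventura \cite{SSV} replaced the reduced words by a \emph{section}, that is, a language $S$ containing representatives of all elements of $G$. They call $S$ a \emph{Stallings section} when it satisfies axioms which ensure that folding still works. Their main theorem says that a finitely generated group has such a section if and only if it is virtually free. They also extended Benois' Theorem: the set $S_X$ of representatives of a rational subset $X\subseteq G$ is a rational language.

Later work has followed two lines. For virtually free groups, Cookson and Touikan \cite{CT} made the folding algorithm almost linear, and Carvalho and Silva \cite{CS} proved Benois' Theorem for the language of geodesics. Beyond this class, Kharlampovich, Miasnikov and Weil \cite{KMW} constructed Stallings graphs for quasiconvex subgroups of automatic groups, and Asencio-Mart\'{\i}n, Britnell, Duncan, Francoeur and Rees \cite{ABDFR} adapted their procedure to certain rational subsets. Thus finite automata of this kind exist in many groups with no Stallings section. One may then wonder whether the theorem of \cite{SSV} describes the limits of one method, or a property of the automata themselves.

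We show that the automata detect virtual freeness through their size, however they are built. Size is measured in two ways. Let $\beta_S(n)$ be the number of vertices needed to recognize $S_X$ when $X$ is given by an automaton with $n$ vertices. Let $\sigma_S(n)$ be the number needed to \emph{complete} an acyclic graph with $n$ vertices, which means doing the same job for all pairs of vertices at once. Both functions are linear for a Stallings section. Our main result, Theorem~\ref{main}, says that each of the following conditions already forces a finitely generated group to be virtually free:
\begin{itemize}
\item $\beta_S(n)=O(n)$ for some section $S$;
\item $\sigma_S(n)=O(n)$ for some section $S$, rational or not;
\item $\sigma_S(n)=o(n\log n)$ for some rational section $S$.
\end{itemize}
No symmetry, effectiveness or compatibility with products is required of $S$, and the group is not assumed to be finitely presented. The last condition is optimal, since $\sigma_S(n)=\Theta(n\log n)$ for the geodesics of a hyperbolic surface group (Theorem~\ref{surface}). For $\beta_S$ we prove the $n\log n$ gap only among finitely presented groups.

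A logarithmic gap is known for a different invariant, the separation profile. It is due to Benjamini, Schramm and Tim\'ar \cite{BST} for hyperbolic groups and to Hume and Mackay \cite{HM} for finitely presented groups. As in \cite{HM}, our logarithm comes from going around balls inside thin annuli. The main tasks here are to turn disjoint paths into lower bounds for automata and to deduce finite presentability from the size bound. For the first we use fooling sets \cite{Bir} in a layered graph inspired by the convexity construction of Hesse \cite{Hes}.

Section 2 collects notation and known facts, and Section 3 introduces completions. The basic lower bound is in Section 4. Section 5 deals with finite presentability and Section 6 with $\beta_S$. The main theorem is proved in Section 7, and its sharpness in Section 8.

\section{Preliminaries}

We mostly keep the notation of \cite{SSV}. Let $A$ be a finite nonempty alphabet and $\wt A=A\cup A\inv$. The free reduction of a word $w$ is $\oo w$, and the free group $F_A$ is identified with the set of reduced words. Throughout, $\pi:\wt A^*\to G$ is an epimorphism with $a\inv\pi=(a\pi)\inv$ for $a\in A$. The \emph{value} of a word $w$, or of a path labelled by $w$, is $w\pi$.

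An \emph{$\wt A$-graph} is a finite directed graph with edges labelled by letters of $\wt A$. It is \emph{acyclic} if it has no nontrivial closed path. An \emph{automaton} is an $\wt A$-graph with an initial vertex and a set of terminal vertices; it need not be deterministic. For vertices $p,q$ of $\A$, we write $\A_{pq}\subseteq G$ for the set of values of the paths from $p$ to $q$.

A \emph{section} is any language $S\subseteq\wt A^*$ with $S\pi=G$. For $X\subseteq G$, put $S_X=S\cap X\pi\inv$. A \emph{Stallings section} is an effectively constructible rational section $S=S\inv$, consisting of reduced words, such that for all $g,h\in G$:
\begin{itemize}
\item[(S1)] $S_g$ is rational and effectively constructible;
\item[(S2)] $S_{gh}\subseteq\oo{S_gS_h}$.
\end{itemize}

Let $\Gamma$ be the Cayley graph of $G$, with metric $d$. We put $|g|=d(1,g)$ and $B_r=\{g\in G\mid |g|\le r\}$. An \emph{$S$-path} is a path in $\Gamma$ with label in $S$. If $S$ is rational, we fix a trim automaton $\cS$ recognizing it and let $K$ be its number of vertices. Otherwise we put $K=1$. A path in $\Gamma$ is \emph{admissible} if it extends to an $S$-path by adding at most $K$ edges at each end. For rational $S$, the admissible paths are those whose labels can be read somewhere in $\cS$, so their subpaths are admissible too.

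\begin{lemma}\label{onevalue}
Suppose that an automaton with $m$ vertices, possibly with several initial vertices, accepts only words of value $g$. Then the prefixes of these words take at most $m$ values.
\end{lemma}

\begin{proof}
Two prefixes of successful paths which end at the same vertex have a common successful continuation, and hence the same value.
\end{proof}

\begin{proposition}\label{bottleneck}
Suppose that, for some $r$, any $x,y\in G$ are joined by a path $s$ each of whose vertices is within distance $r$ of every path from $x$ to $y$. Then $G$ is virtually free.
\end{proposition}

\begin{proof}
Take $z\in s$ with $d(x,z)=\lfloor d(x,y)/2\rfloor$. It is within $r$ of a geodesic from $x$ to $y$, and therefore within $2r+1$ of its midpoint. So every path from $x$ to $y$ passes within $3r+1$ of that midpoint. By Manning's bottleneck criterion \cite[Theorem 4.6]{Man}, $\Gamma$ is quasi-isometric to a tree. Hence $G$ is virtually free \cite[Theorem 20.45]{DK}.
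\end{proof}

The next lemma is a form of the coarse connectedness of minimal cuts, due to Babson and Benjamini \cite{BB}. We recall the parity argument of Tim\'ar \cite{Tim}.

\begin{lemma}\label{rings}
Let $G$ have a presentation on $A$ with relators of length at most $t$, where $t\ge1$. Let $s$ be a path in $\Gamma$ through $1$ whose endpoints are joined by a path avoiding $B_{3tk}$. Then there are pairwise disjoint simple paths $\gamma_1,\dots,\gamma_k$ in $B_{4tk}$ such that $\gamma_m$ has the same endpoints as a subpath of $s$ through $1$, both at distance $3tm$ from $1$.
\end{lemma}

\begin{proof}
Put $r=3tm$. Let $U$ be the component of $\Gamma\setminus B_r$ containing the endpoints of $s$, and let $E$ be the set of undirected edges between $U$ and its complement. This complement is connected. Let $E_1$ be a class of the equivalence relation on $E$ generated by lying on a common relator cycle. Each relator cycle crosses $E_1$ an even number of times, so the same holds for every closed path. If $E_1\ne E$, some closed path would cross each of $E_1$ and $E\setminus E_1$ exactly once. Thus $E_1=E$.

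The path $s$ uses an edge of $E$ before its visit to $1$, and again after it. The ends of these edges outside $U$ are at distance $r$ from $1$. They are joined by a simple path $\gamma_m$ inside the union of the relator cycles meeting $E$, hence inside the annulus $r-t\le|g|\le r+t$. These annuli are disjoint for distinct $m$.
\end{proof}

\section{Completions}

Let $S$ be a section and $\A$ an $\wt A$-graph. A \emph{completion} of $\A$ is an $\wt A$-graph $\B$, together with two sets of vertices $\In(p)$ and $\Out(p)$ for each vertex $p$ of $\A$, such that for all $p,q$:
\begin{itemize}
\item[(C1)] every path in $\B$ from $\In(p)$ to $\Out(q)$ has value in $\A_{pq}$;
\item[(C2)] every word of $S$ with value in $\A_{pq}$ labels such a path.
\end{itemize}
Let $\sigma_S(n)$ be the least $m$ such that every acyclic $\wt A$-graph with at most $n$ vertices has a completion with at most $m$ vertices. Let $\beta_S(n)$ be the least $m$ such that, for every automaton $\A$ with at most $n$ vertices, some automaton with at most $m$ vertices recognizes $S_{L(\A)\pi}$. Both functions are nondecreasing and may take the value $\infty$.

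All our upper bounds come from one construction. If $\A$ has vertex set $Q$, let $\widehat\A$ be the directed graph on $G\times Q$ with an edge $(g,p)\to(g(a\pi),q)$ for each $g\in G$ and each edge $(p,a,q)$ of $\A$. The group $G$ acts on $\widehat\A$ on the left. Write $\xi\preceq\xi'$ if there is a path, possibly trivial, from $\xi$ to $\xi'$.

\begin{lemma}\label{omega}
Let $\Omega\subseteq G\times Q$ be finite. Suppose that for all $p,q\in Q$ and every $S$-path $1=z_0,\dots,z_m$ with $z_m\in\A_{pq}$, there are $\xi_j\in z_j\Omega$ such that
$$(1,p)\preceq\xi_0\preceq\dots\preceq\xi_m\preceq(z_m,q).$$
Then $\A$ has a completion with vertex set $\Omega$.
\end{lemma}

\begin{proof}
Draw an edge $(\xi,a,\xi')$ whenever $\xi\preceq(a\pi)\xi'$. Put $\In(p)=\{\xi\in\Omega\mid(1,p)\preceq\xi\}$ and $\Out(q)=\{\xi\in\Omega\mid\xi\preceq(1,q)\}$. A path of value $g$ from $\In(p)$ to $\Out(q)$ gives $(1,p)\preceq(g,q)$, which is (C1). The vertices $z_j\inv\xi_j$ form the path required by (C2).
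\end{proof}

\begin{proposition}\label{linear}
If $S$ is a Stallings section, then every $\wt A$-graph with $n$ vertices has a completion with $O(n)$ vertices, and $\beta_S(n)=O(n)$.
\end{proposition}

\begin{proof}
By (S1) and Lemma~\ref{onevalue}, there is an $r$ such that all prefixes of words in $S_1$ and in the $S_{a\pi}$ $(a\in\wt A)$ have value in $B_r$. We apply Lemma~\ref{omega} to $\Omega=B_r\times Q$.

Let $p=p_0,\dots,p_k=q$ be a path in $\A$ labelled $a_1\cdots a_k$. Put $x_i=(a_1\cdots a_i)\pi$ and let $s\in S_{x_k}$. If $k=0$, take $\xi_j=(1,p)$ for all $j$. Otherwise (S2) gives $s=\oo{s_1\cdots s_k}$ with $s_i\in S_{a_i\pi}$. If the $j$th letter of $s$ is a surviving letter of $s_i$, then $z_j\in x_{i-1}B_r$, and we take $\xi_j=(x_{i-1},p_{i-1})$. Together with $\xi_0=(1,p)$, this is a sequence as required.

Now let $\A$ be an automaton. The direct product of its completion with $\cS$, with the evident initial and terminal sets, recognizes $S_{L(\A)\pi}$. One more vertex makes the initial vertex unique.
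\end{proof}

We shall need one consequence of size bounds for singletons.

\begin{lemma}\label{interval}
Let $f$ be either $\sigma_S$ or $\beta_S$. The admissible paths from $x$ to $y$ visit, all together, at most $|B_K|^2f(d(x,y)+2K+1)$ vertices.
\end{lemma}

\begin{proof}
Each of them extends to an $S$-path from some $x'\in xB_K$ to some $y'\in yB_K$. For fixed $x',y'$, apply the definition of $f$ to a directed line spelling a geodesic from $x'$ to $y'$, and use Lemma~\ref{onevalue}.
\end{proof}

\section{Detours}

A \emph{detour} is a path in $\Gamma$ with the same origin and terminus as some admissible path through $1$. We shall prove that many nearly disjoint detours force large completions. To do so we superimpose a large number of copies of them in a small graph.

Fix a constant $\kappa$. It is convenient to use \emph{$\kappa$-graphs}, whose edges are labelled by elements of $B_\kappa$. To convert one into an $\wt A$-graph, choose a nonempty word for each element of $B_\kappa$, attach to each vertex a tree spelling the proper prefixes of these words, and replace each edge by an edge reading the last letter. This preserves acyclicity and the sets $\A_{pq}$, and multiplies the number of vertices by a constant.

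A \emph{$\kappa$-walk} is a map from an integer interval to $G$ whose consecutive values are at distance at most $\kappa$. A \emph{schedule} of duration $L$ is a family of $\kappa$-walks $\gamma_\alpha:[a_\alpha,b_\alpha]\to G$ $(1\le\alpha\le T)$ with $[a_\alpha,b_\alpha]\subseteq[0,L]$. It has \emph{load} at most $\Phi$ if, for all $i$ and $x$, at most $\Phi$ indices $\alpha$ satisfy $\gamma_\alpha(i)=x$. We write
$$g_\alpha=\gamma_\alpha(a_\alpha)\inv,\qquad h_\alpha=\gamma_\alpha(b_\alpha).$$

\begin{lemma}\label{gadget}
Given such a schedule and a prime $P>\max\{T,L\}$, there is a $\kappa$-graph $\A$ with layers $0,\dots,L$ of $\Phi P^{41}$ vertices each, all of whose edges go from one layer to the next, and a set of $TP^{41}$ \emph{tests} with the following properties.
\begin{itemize}
\item[(i)] Each test $\theta$ has a type $\alpha$, a source $\theta^-$ in layer $a_\alpha$ and a target $\theta^+$ in layer $b_\alpha$, and $g_\alpha h_\alpha\in\A_{\theta^-\theta^+}$.
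\item[(ii)] If $\theta,\zeta$ are tests of types $\alpha,\alpha'$ such that $g_\alpha h_{\alpha'}\in\A_{\theta^-\zeta^+}$ and $g_{\alpha'}h_\alpha\in\A_{\zeta^-\theta^+}$, then $\theta=\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose colours $\phi_\alpha(i)\in\{1,\dots,\Phi\}$ so that, for each $i$, the pairs $(\gamma_\alpha(i),\phi_\alpha(i))$ are distinct. A \emph{line} of type $\alpha$ is a map $\lambda:[0,L]\to\mathbb Z/P$ of the form $i\mapsto\alpha i+y$. Two distinct lines agree at no more than one $i$, and at none if their types are equal. Number the lines by distinct integers $\nu(\lambda)\in[1,P^2]$, and put
$$e(\lambda)=(\nu(\lambda),\nu(\lambda)^2,\nu(\lambda)^3,\nu(\lambda)^4).$$

The vertex set of $\A$ is $[0,L]\times\mathbb Z/P\times\{1,\dots,\Phi\}\times(\mathbb Z/P^{10})^4$. A test of type $\alpha$ is a pair $\theta=(\lambda,c)$, where $\lambda$ is a line of type $\alpha$ and $c\in(\mathbb Z/P^{10})^4$. It contributes to $\A$ the path from $\theta^-$ to $\theta^+$ with vertices
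$$\bigl(i,\ \lambda(i),\ \phi_\alpha(i),\ c+i\,e(\lambda)\bigr)\qquad(a_\alpha\le i\le b_\alpha)$$
and labels $\gamma_\alpha(i-1)\inv\gamma_\alpha(i)$. There are no other edges. Then (i) holds, and each edge belongs to a unique line.

Let $\theta=(\lambda,c)$ and $\zeta=(\lambda',c')$ be as in (ii). Take a path $\eta$ of value $g_\alpha h_{\alpha'}$ from $\theta^-$ to $\zeta^+$, and a path $\eta'$ from $\zeta^-$ to $\theta^+$. Put $m=b_\alpha-a_\alpha$ and $m'=b_{\alpha'}-a_{\alpha'}$. Together $\eta$ and $\eta'$ have $m+m'$ edges, belonging to lines $\lambda_1,\dots,\lambda_{m+m'}$. The last coordinate gives
$$\sum_j e(\lambda_j)\equiv m\,e(\lambda)+m'e(\lambda')\pmod{P^{10}}.$$
All entries lie between $0$ and $2LP^8<P^{10}$, so this is an equality of integer vectors. Hence $\sum_jf(\nu(\lambda_j))=mf(\nu(\lambda))+m'f(\nu(\lambda'))$ for every polynomial $f$ of degree at most $4$. As in the usual proof that cyclic polytopes are neighbourly, take $f(x)=(x-\nu(\lambda))^2(x-\nu(\lambda'))^2$. It follows that every $\lambda_j$ is $\lambda$ or $\lambda'$.

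If $\lambda=\lambda'$, following the last coordinate along $\eta$ gives $c=c'$, as required. Suppose that $\lambda\ne\lambda'$. The path $\eta$ starts on $\lambda$ and ends on $\lambda'$, so it visits a common point of the two lines, in layer $i$ say. So does $\eta'$. Thus $\alpha\ne\alpha'$ and both walks are defined at time $i$. Since the common point is unique, $\eta$ uses edges of $\lambda$ up to layer $i$ and edges of $\lambda'$ afterwards. Therefore $\phi_\alpha(i)=\phi_{\alpha'}(i)$, and $\eta$ has value $g_\alpha\gamma_\alpha(i)\gamma_{\alpha'}(i)\inv h_{\alpha'}$. This forces $\gamma_\alpha(i)=\gamma_{\alpha'}(i)$, contrary to the choice of colours.
\end{proof}

\begin{proposition}\label{packing}
For every section $S$ there is a constant $C$ with the following property. Given $J\ge1$ detours of length at most $N$, where $N\ge1$, such that no vertex lies on more than $\mu$ of them, we have
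$$\sigma_S(n)\ge\frac{J}{C\mu}\,n\qquad\text{for all }n\ge C(JN)^{42}.$$
\end{proposition}

\begin{proof}
We may assume that the detours are simple and that $\mu\le J$. Adding one step at each end turns each of them into a $K$-walk whose endpoints are joined by an $S$-path through $1$. In total these walks visit any given element at most $\Phi=(1+2|B_K|)\mu$ times. Start each walk at each of the times $0,\dots,N-1$. We get a schedule with $T=JN$, duration $3N$ and load at most $\Phi$. For any prime $P>3JN$, Lemma~\ref{gadget} yields an acyclic $\wt A$-graph with at most $C_0\mu NP^{41}$ vertices, where $C_0$ is a constant.

Consider a completion of this graph. For a test $\theta$ of type $\alpha$, there is a word $s's''\in S$ with $s'\pi=g_\alpha$ and $s''\pi=h_\alpha$. By (C2), it labels a path from $\In(\theta^-)$ to $\Out(\theta^+)$. Mark the vertex reached after $s'$. If two tests mark the same vertex, we can exchange the second halves of their paths, so the tests are equal by (C1) and Lemma~\ref{gadget}(ii). Thus
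$$\sigma_S(C_0\mu NP^{41})\ge JNP^{41}.$$
Given $n\ge C_0\mu N(6JN)^{41}$, take the largest prime $P$ with $C_0\mu NP^{41}\le n$. By Bertrand's postulate, $P>3JN$ and $n<C_0\mu N(2P)^{41}$. So $C=6^{41}C_0$ works.
\end{proof}

\begin{corollary}\label{gap}
Let $S$ be a section, and suppose that $G$ is not virtually free.
\begin{itemize}
\item[(i)] $\sigma_S(n)/n\to\infty$.
\item[(ii)] If $G$ is finitely presented and $S$ is rational, then $\sigma_S(n)\ge cn\log n$ for some $c>0$ and all large $n$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{bottleneck} and translation, for every $r$ there is an $S$-path through $1$ whose endpoints are joined by a path avoiding $B_r$. Hence there are infinitely many pairwise disjoint detours, and (i) follows from Proposition~\ref{packing}. In case (ii), Lemma~\ref{rings} gives $k$ disjoint detours of length at most $|B_{4tk}|=e^{O(k)}$. Apply Proposition~\ref{packing} with $k$ a small multiple of $\log n$.
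\end{proof}

\section{Finite presentability}

Without a finite presentation, the detours provided by Proposition~\ref{bottleneck} could occur at very sparse scales. The next theorem removes this difficulty.

\begin{theorem}\label{fp}
If $S$ is a rational section and $\sigma_S(n)=O(n\log n)$, then $G$ is finitely presented.
\end{theorem}

\begin{proof}
Suppose not. Then for infinitely many $\ell$ there is a relation of length $\ell$ which is not a consequence of shorter ones. It labels an isometrically embedded cycle in $\Gamma$, because a shortcut would split it into two shorter relations. We take such an $\ell$ very large, and write $x\lesssim y$ if $x\le y(\log\ell)^C$ for a constant $C$ independent of $\ell$. Proposition~\ref{packing} and Lemma~\ref{interval} give:
\begin{itemize}
\item[(P)] Among any $J\le\ell^{10}$ detours of length at most $\ell^{10}$, some $\gtrsim J$ have a common vertex.
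\item[(Q)] An admissible path with endpoints at distance $D\le\ell^2$ visits $\lesssim D+1$ vertices.
\end{itemize}
By Lemma~\ref{interval}, closed admissible paths have diameter at most some constant $D_0$. Consequently, for each vertex $q$ of $\cS$, every element of $\cS_{qq}\setminus B_{D_0}$ has infinite order.

\medskip\noindent\emph{Step 1. If $u$ has infinite order, $|g|\le\ell^2$ and $|u|,|g\inv ug|\le\lambda\le\ell$, then $d(g,\gen u)\lesssim\lambda$.}

Put $v=g\inv ug$ and $D=d(g,\gen u)$. An $S$-path from $1$ to $g$ has vertices $z_1,\dots,z_D$ with $d(z_i,\gen u)=i$. Choose geodesic words $\hat u,\hat g,\hat v$ for $u,g,v$, and let $\eta_j$ be the path from $1$ to $g$ labelled $\hat u^j\,\hat g\,\hat v^{-j}$. Every $z_i\inv\eta_j$ is a detour.

We choose $j_1,\dots,j_D$ in turn so that the middle parts of the detours $z_i\inv\eta_{j_i}$, those labelled $\hat g$, are disjoint. As $u$ has infinite order, each earlier choice excludes at most $(|g|+1)^2$ values. So we can take $0\le j_i\le D(|g|+1)^2$, and the detours have length at most $\ell^{10}$.

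A vertex $x$ in the first or last part of the $i$th detour lies in $z_i\inv\gen u b$, where $b$ is the value of a prefix of $\hat u$, or $g$ times the value of a prefix of $\hat v$. Then $i=d(bx\inv,\gen u)$ is determined by $x$ and $b$. Hence no vertex lies on more than $2\lambda+3$ of our detours, and $D\lesssim\lambda$ by (P).

\medskip\noindent\emph{Step 2. A short element whose powers cross a large cycle.}

Take $x,y$ on our cycle with $d(x,y)=\lfloor\ell/2\rfloor$. Let $s$ be a shortest $S$-path from $x$ to $y$, and fix a successful path in $\cS$ with the same label. No pair formed by simultaneous vertices of these two paths is repeated, so $s$ has length $\lesssim\ell$ by (Q). Take $z_0\in s$ with $d(x,z_0)=\lfloor\ell/4\rfloor$. The cycle being isometric, $z_0$ cannot be within $\ell/20$ of both arcs from $x$ to $y$. Let $\gamma$ be an arc with $d(z_0,\gamma)>\ell/20$.

At least $\ell/40$ distinct vertices $z$ of $s$ are within $\ell/40$ of $z_0$. Fix one visit to each. At least $\ell/(40K)$ of these visits correspond to the same vertex $q$ of $\cS$. The paths $z\inv\gamma$ are detours, so by (P) there is a $g$ such that $zg\in\gamma$ for $\gtrsim\ell$ of the latter $z$.

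The position of $z$ on $s$ and that of $zg$ on $\gamma$ define a point in a square of side $\lesssim\ell$. Some subsquare of side $\lambda\lesssim\ell^{1/2}$ contains more than $|B_{D_0}|$ such points. It contains two, coming from $z$ and a later vertex $z'$, with $d(z,z')>D_0$. Then $u=z\inv z'$ belongs to $\cS_{qq}$, has infinite order, and satisfies $|u|,|g\inv ug|\le\lambda$. Translate so that $z=1$. Using Step 1, we now have
\begin{equation}\label{config}
1\in s,\qquad d(1,\gamma)\ge\ell/40,\qquad g\in\gamma,\qquad d(g,\gen u)\lesssim\ell^{1/2}.
\end{equation}
Since $u\in\cS_{qq}$, any sequence $u^a,u^{a+1},\dots,u^b$ lies on an admissible path from $u^a$ to $u^b$.

\medskip\noindent\emph{Step 3. Put $R=\lceil\ell^{9/10}\rceil$. Let $\delta$ be a path, no longer than $s$ and $\gamma$ together, which stays at distance at least $R$ from $\gen u$ and whose endpoints are at distance $R$ from $u^a$ and $u^b$, respectively. Then $|a-b|<\ell^{2/5}$.}

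Otherwise we may assume that $b-a\ge J=\lceil\ell^{2/5}\rceil$. Extend $\delta$ by two geodesics of length $R$ to a path $\delta'$ from $u^a$ to $u^b$. The paths $u^{-i}\delta'$ $(a<i\le a+J)$ are detours. By (P), there is an $h$ with $u^ih\in\delta'$ for $\gtrsim J$ of these $i$; in particular $|h|\lesssim\ell$. All the $u^ih$ are at the same distance from $\gen u$, whereas $\delta'$ has at most two vertices at each distance below $R$. Hence $d(h,\gen u)\ge R$.

Apply the pigeonhole principle to the pairs formed by $i$ and the position of $u^ih$ on $\delta'$. We find $i\ne i'$ with $|i-i'|\lesssim J^{1/2}$ and $d(u^ih,u^{i'}h)\lesssim\ell/J^{1/2}$. So $w=u^{i'-i}$ satisfies $|w|\lesssim\ell^{7/10}$ and $|h\inv wh|\lesssim\ell^{4/5}$. Step 1 gives $R\le d(h,\gen w)\lesssim\ell^{4/5}$, which is false for large $\ell$.

\medskip\noindent\emph{Step 4. Conclusion.}

Let $u^e$ be a power of $u$ nearest to $g$. By (\ref{config}), there is an integer $f$ between $0$ and $e$ with $\ell/100\le|u^f|\le\ell/80$. There are two paths $\rho_+,\rho_-$ from $1$ to $g$ which follow $s$, forwards or backwards, to one of its endpoints and then follow $\gamma$.

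List in order the vertices of $\rho_\pm$ within $R$ of $\gen u$, and assign to each a nearest power of $u$, starting with $u^0$ and ending with $u^e$. Consecutive vertices in the list are either adjacent or the endpoints of a path as in Step 3. So the corresponding powers are at distance at most $\max\{2R+1,\ell^{2/5}\lambda\}\lesssim\ell^{9/10}$. The integer $f$ lies between two consecutive exponents. By (Q), $u^f$ is at distance $\lesssim\ell^{9/10}$ from these powers, and hence from some vertex $y_\pm$ of $\rho_\pm$.

Thus $\ell/200\le|y_\pm|<\ell/40$. By (\ref{config}), neither $y_+$ nor $y_-$ is on $\gamma$, so they lie on $s$, on opposite sides of $1$. The subpath of $s$ between them visits at least $\ell/200$ vertices, although $d(y_-,y_+)\lesssim\ell^{9/10}$. This contradicts (Q).
\end{proof}

\section{A converse to Benois' Theorem}

The function $\beta_S$ concerns one rational subset at a time. To use Lemma~\ref{gadget}, we must therefore encode the source and target of a test in a group element, while keeping control of its representatives in $S$. This section proves the following.

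\begin{theorem}\label{benois}
Suppose that $G$ is not virtually free, and let $S$ be a section with $\beta_S(n)=O(n^{3/2})$. Then $\beta_S(n)/n\to\infty$. If $G$ is finitely presented, then $\beta_S(n)\ge cn\log n$ for some $c>0$ and all large $n$.
\end{theorem}

The two lemmas below are stated under the hypotheses of the theorem. Note that $S=S_G$ is rational. For a vertex $p$ of $\cS$, write $M_p=\cS_{pp}$, a submonoid of $G$. Call $p$ \emph{thick} if there is a finite nonempty $U\subseteq M_p$ such that, for every $j$, a product of $j$ independent uniformly chosen elements of $U$ takes no value with probability greater than $2^{-j}$.

\begin{lemma}\label{dichotomy}
If $p$ is not thick, then $|M_p\cap B_\ell|=O(\ell^{3/2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{interval}, there is a $C\ge1$ such that, for $\ell\ge1$, each element of $B_\ell$ has at most $C\ell^{3/2}$ factorizations into two elements of $M_p$. Suppose that $U=M_p\cap B_\ell$ has at least $32C\ell^{3/2}$ elements for some $\ell\ge1$. Let $\varepsilon_j$ be the largest probability of a value for a product of $j$ random elements of $U$. Then $\varepsilon_{2j}\le C(2j\ell)^{3/2}\varepsilon_j^2$. The numbers $\delta_j=8C(j\ell)^{3/2}\varepsilon_j$ therefore satisfy $\delta_{2j}\le\delta_j^2$ and $\delta_1\le1/4$. So $\varepsilon_j\le4^{-j}$ when $j$ is a power of $2$. As $\varepsilon_j$ is nonincreasing, $\varepsilon_j\le2^{-j}$ for all $j$, and $p$ is thick.
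\end{proof}

\begin{lemma}\label{thick}
There is a thick vertex $p$ such that, for every $r$, the label of some closed path at $p$ also labels a path in $\Gamma$ through $1$ whose endpoints are joined by a path avoiding $B_r$.
\end{lemma}

\begin{proof}
Since $G$ is not virtually cyclic, it has one end or infinitely many.

\medskip\noindent\underline{Case 1}: $G$ has one end.

If $p$ is thick, then $M_p$ is infinite. For $g\in M_p$ with $|g|$ large, $g\inv$ and $g$ lie in the infinite component of $\Gamma\setminus B_r$, and a closed path of value $g$, traversed twice, is as required. So it suffices to find a thick vertex. Suppose there is none.

An $S$-path from $1$ to $g\in B_\ell$ has diameter $O(\ell^{3/2})$. A corresponding path in $\cS$ consists of at most $K$ pieces inside strongly connected components, separated by single edges, and each piece can be closed up with at most $K$ edges. Thus $g$ is a product of boundedly many elements of $B_K$ and of the sets $M_p\cap B_{O(\ell^{3/2})}$. By Lemma~\ref{dichotomy}, $G$ has polynomial growth. By Gromov's theorem \cite{Gro}, it has a nilpotent normal subgroup $H$ of finite index. The space $V=(H/[H,H])\otimes\mathbb Q$ has dimension at least $2$, since $H$ is not virtually cyclic.

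The image of $M_p\cap H$ in $V$ lies in a line, for two elements with independent images would make $M_p$ grow at least quadratically. So the images of all $G$-conjugates of these sets lie in finitely many lines. Take $h\in H$ with image outside those lines. The language $S_{\gen h}$ is rational and has infinitely many values. In the trim part of the product of $\cS$ with an automaton for it, some closed path must therefore have nontrivial value. We obtain words with $xy^*x'\subseteq S_{\gen h}$ and $1\ne y\pi\in M_p$ for some $p$. Then $(xyx\inv)\pi$ is a nontrivial power of $h$, contradicting the choice of $h$.

\medskip\noindent\underline{Case 2}: $G$ has infinitely many ends.

We show that
\begin{equation}\label{onto}
G=B_\rho M_pB_\rho\quad\text{for some $p$ and $\rho$.}
\end{equation}
This is enough. Indeed, $G$ has exponential growth, so $p$ is thick by Lemma~\ref{dichotomy}. And if the conclusion failed for some $r$, then (\ref{onto}) would give the hypothesis of Proposition~\ref{bottleneck} with constant $r+2\rho$.

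By Stallings' theorem \cite{Sta1}, $G$ splits nontrivially over a finite subgroup. Let $e$ be an edge of the Bass--Serre tree, with endpoints $v_0,v_1$. Let $\cT_i$ be the half-tree containing $v_i$ when $e$ is removed. As $G$ is not virtually cyclic, some $c_i\in G$ fixes $v_i$ and moves $e$. Then $c_0\cT_1\subsetneq\cT_0$ and $c_1\cT_0\subsetneq\cT_1$. Put
$$Z=\{g\in G\mid g\cT_1\subsetneq\cT_1\},\qquad Y=\{g\in G\mid gv_0\in\cT_1\}.$$
Every $g\in G$ satisfies $g\cT_i\subseteq\cT_j$ for some $i,j$, so $cgc'\in Z$ for some $c\in\{1,c_1\}$ and $c'\in\{c_0,c_1c_0\}$. It thus suffices to cover $Z$ by a set as in (\ref{onto}). We have $1\notin Y$, while $g\in Y$ and $gY\subseteq Y$ for all $g\in Z$. Since $e$ has finite stabilizer, the edges of $\Gamma$ entering $Y$ are finite in number, and lie in some ball $B_{\rho_0}$.

Given a finite $Z_0\subseteq Z$, let $g_1,\dots,g_m$ be a list of $Z_0$ repeated $K$ times. Take any $g_{m+1}\in Z$ and put $x_i=g_1\cdots g_i$. Then
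$$Y=x_0Y\supseteq x_1Y\supseteq\dots\supseteq x_mY\ni x_{m+1}.$$
An $S$-path from $1$ to $x_{m+1}$ first enters these sets in this order, at points of the sets $x_iB_{\rho_0}$. A corresponding path in $\cS$ changes strongly connected component at most $K-1$ times, so it stays in one component during one of the $K$ repetitions. For $p$ in this component, $Z_0\subseteq B_{\rho_0+K}M_pB_{\rho_0+K}$. There are finitely many $p$, so one of them works for every $Z_0$. This proves (\ref{onto}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{benois}]
Take $p$ as in Lemma~\ref{thick}, a set $U$ witnessing thickness, and $\kappa\ge K$ with $U\subseteq B_\kappa$. Implicit constants below are independent of $k$ and $N$.

For each $k$ there are $k$ disjoint simple paths, each with the same endpoints as a path through $1$ whose label is read in the strongly connected component of $p$. We may take their origins at pairwise distinct distances from $1$, and likewise their termini. In general, choose each path outside a ball containing the previous ones. If $G$ is finitely presented, use Lemma~\ref{rings} instead.

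Add one step at each end. We obtain $\kappa$-walks $\omega_1,\dots,\omega_k$ such that the endpoints of each are joined through $1$ by the label of a closed path at $p$. In total these walks visit any element $O(1)$ times, and a ball of radius $j\ge1$ contains endpoints of only $O(j)$ of them. Let $N_k\ge k$ bound their numbers of steps and the distances from $1$ of all their points. In the finitely presented case, $N_k=e^{O(k)}$. Fix an integer $N\ge N_k$.

We first build a schedule with all walks defined on $[0,2N]$. For each $m\le k$ and each $t\in\{0,\dots,N-1\}$, take $N$ copies of $\omega_m$ starting at time $t$. This gives $T=kN^2$ walks. Extend each of them forwards by right multiplication by random elements of $U$, and backwards by right multiplication by random elements of $U\inv$, all choices being independent and uniform. For each resulting walk $\gamma_\alpha$, some closed path at $p$ has label $s'_\alpha s''_\alpha$ with $s'_\alpha\pi=g_\alpha$ and $s''_\alpha\pi=h_\alpha$.

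Fix a time $i$ and $x\in G$. To be at $x$ after $j\ge1$ random steps, a walk must come from one of the $O(j)$ walks $\omega_m$ with an endpoint in $xB_{\kappa j}$. Given $m$, $j$ and the direction, $t$ is determined. So the expected number of walks at $x$ at time $i$ is
$$O(N)+N\sum_{j\ge1}O(j)2^{-j}=O(N).$$
Chernoff's bound says that a sum of independent indicators with mean at most $\Phi/6$ reaches $\Phi$ with probability at most $2^{-\Phi}$ \cite[Theorem 4.4]{MU}. Only $e^{O(N)}$ pairs $(i,x)$ can occur. Hence, for a large constant $C_1$, some outcome has load at most $\Phi=C_1N$.

Apply Lemma~\ref{gadget} to this outcome with a prime $2N^3<P\le4N^3$. The resulting graph $\A$ has layers of size $W=\Phi P^{41}$. Let $D$ be a ball of radius $O(N)$ containing the values of all paths in $\A$ and all products $g_\alpha h_{\alpha'}$. Choose in turn elements $\tau_v\in U^j$, for $v$ in the first layer, so that the sets $\tau_vD$ are disjoint. Then choose $\tau'_w\in U^j$, for $w$ in the last layer, so that the sets $(\bigcup_v\tau_vD)\tau'_w$ are disjoint. Each choice must avoid at most $W^3|D|^2=e^{O(N)}$ elements, and $|U^j|\ge2^j$, so this is possible with $j=O(N)$. By construction,
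\begin{equation}\label{inj}
(v,g,w)\longmapsto\tau_vg\tau'_w\quad(g\in D)\quad\text{is injective.}
\end{equation}

Let $y$ label a path in $\cS$ from the initial vertex to $p$, and let $y'$ label a path from $p$ to a terminal vertex. Convert $\A$ into an $\wt A$-graph. Join a new initial vertex to each $v$ by a path of value $(y\pi)\tau_v$, and join each $w$ to a new terminal vertex by a path of value $\tau'_w(y'\pi)$, all of length $O(N)$. We get an acyclic automaton with $O(NW)=O(N^{125})$ vertices. Let $X$ be the subset of $G$ that it defines.

The $\tau_v$ and $\tau'_w$ are values of closed paths at $p$. So for each test $\theta$ of type $\alpha$, the language $S_X$ contains a product of two words with values
$$(y\pi)\tau_{\theta^-}g_\alpha\qquad\text{and}\qquad h_\alpha\tau'_{\theta^+}(y'\pi).$$
In an automaton recognizing $S_X$, choose a successful path for this product and mark the vertex between the two words. If two tests mark the same vertex, exchanging halves shows that they are equal, by (\ref{inj}) and Lemma~\ref{gadget}(ii). There are $kN^2P^{41}\ge kN^{125}$ tests, so for a constant $C_2$,
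$$\beta_S(C_2N^{125})\ge kN^{125}\qquad\text{for all }N\ge N_k.$$
By monotonicity, there is a $c>0$ such that $\beta_S(n)\ge ckn$ whenever $n\ge C_2N_k^{125}$. Both assertions follow.
\end{proof}

\section{Virtually free groups}

All the ingredients of the main theorem are now in place. The equivalence of its first two conditions is the main theorem of \cite{SSV}.

\begin{theorem}\label{main}
For a finitely generated group $G$, with any choice of $\pi$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is virtually free;
\item[(ii)] $G$ has a Stallings section;
\item[(iii)] $\sigma_S(n)=O(n)$ for some section $S$;
\item[(iv)] $\sigma_S(n)=o(n\log n)$ for some rational section $S$;
\item[(v)] $\beta_S(n)=O(n)$ for some section $S$;
\item[(vi)] $G$ is finitely presented and $\beta_S(n)=o(n\log n)$ for some section $S$.
\end{itemize}
Moreover, if $G$ has a free subgroup of index $k$, the section in (ii) can be chosen with $|S_g|\le k$ for every $g\in G$.
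\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). We use the cocycle of a transversal, as in Reidemeister--Schreier rewriting. Let $G=Ht_1\cup\dots\cup Ht_k$ with $H$ free of index $k$. Lifting a basis gives a homomorphism $\iota:H\to F_A$ with $\iota(h)\pi=h$. Lift each $t_i$ to $w_i\in F_A$, and extend $\iota$ to a map on $G$ by $\iota(ht_i)=\iota(h)w_i$. Computing in $F_A$, put
$$S_g=\{\iota(x)\inv\iota(xg)\mid x\in G\},\qquad S=\bigcup_{g\in G}S_g.$$
The element $\iota(x)\inv\iota(xg)$ has value $g$ and depends only on $g$ and $Hx$. So $S$ is a section and $|S_g|\le k$. Also $S=\bigcup_{i,j}w_i\inv\iota(H)w_j$. This set is closed under inversion, and it is rational by Benois' Theorem, since $H$ is finitely generated. The identity
$$\iota(x)\inv\iota(xgh)=\bigl(\iota(x)\inv\iota(xg)\bigr)\bigl(\iota(xg)\inv\iota(xgh)\bigr)$$
gives (S2). It also computes each $S_g$ from the finitely many values for $g\in\wt A\pi$, which gives (S1).

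By Proposition~\ref{linear}, (ii) implies (iii), (iv) and (v). Since finitely generated virtually free groups are finitely presented, it follows that (i) implies (vi).

Conversely, (iii) implies (i) by Corollary~\ref{gap}(i). If (iv) holds, then $G$ is finitely presented by Theorem~\ref{fp}, and so virtually free by Corollary~\ref{gap}(ii). Finally, each of (v) and (vi) implies (i) by Theorem~\ref{benois}.
\end{proof}

\section{Surface groups}

We finish by showing that $o(n\log n)$ cannot be replaced by $O(n\log n)$ in Theorem~\ref{main}(iv). Recall that the geodesic words of a hyperbolic group form a rational section. For this and for the hyperbolic geometry used below, see \cite{BH}.

\begin{theorem}\label{surface}
Let $G$ be the fundamental group of a closed hyperbolic surface, and let $S$ be the language of geodesic words. Then $\sigma_S(n)=\Theta(n\log n)$.
\end{theorem}

\begin{proof}
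The lower bound is Corollary~\ref{gap}(ii). For the upper bound, identify $G$ with an orbit in $\mathbb H^2$. Let $\|g\|$ be the hyperbolic distance from $1$ to $g$, and let the \emph{direction} of $g$ be the one in which it is seen from $1$ (arbitrary for $g=1$). There are $O(e^r)$ elements with $\|g\|\le r$. For some constant $C$, the directions of adjacent vertices $g,g'$ of $\Gamma$ differ by at most $Ce^{-\|g\|}$.

By stability of quasi-geodesics, every $S$-path $z_0,\dots,z_m$ stays within a uniform distance of a hyperbolic line $\Lambda$. So there is a uniform $\varepsilon>0$ such that the two ends of $\Lambda$ subtend an angle of at least $5\varepsilon$ at each $z_j$. Let $f:\mathbb H^2\to\Lambda\cong\mathbb R$ be the orthogonal projection. Choose a constant $D$ which bounds the hyperbolic distance between adjacent vertices, and such that a half-plane seen from distance at least $D$ subtends an angle of at most $\varepsilon$. Then
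\begin{equation}\label{angle}
f(x)\le f(z_j)-D\ \text{ and }\ f(y)\ge f(z_j)+D\quad\Longrightarrow\quad\angle_{z_j}(x,y)\ge3\varepsilon.
\end{equation}
The sequence $f(z_j)$ is a uniform quasi-geodesic in $\mathbb R$. So, orienting $\Lambda$ suitably, there is a uniform integer $E\ge1$ such that $f(z_{j'})-f(z_j)\ge3D$ whenever $j'-j\ge E$.

Let $\A$ be acyclic, with vertex set $Q$ of size at most $n$. We claim that some set $\Omega_0$ of $O(n\log n)$ vertices of $\widehat\A$ meets every path whose endpoints have directions differing by at least $3\varepsilon$. Cover the circle of directions by finitely many arcs of length $\varepsilon$. It suffices to treat the paths from one given arc to another at distance at least $\varepsilon$ from it.

Give $(g,q)$ the weight $Ce^{-\|g\|}$ if $\|g\|\le\log(2Cn/\varepsilon)$, and weight $0$ otherwise. The total weight is $O(n\log n)$. A path in $\widehat\A$ has at most $n$ vertices, all distinct, and its edges leaving vertices of weight $0$ change the direction by at most $\varepsilon/2$ in total. Hence every path between our two arcs has weight at least $\varepsilon/2$. These paths thus lie in a finite subgraph, and at most $O(n\log n)$ of them can be pairwise disjoint. Menger's theorem proves the claim.

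We apply Lemma~\ref{omega} to $\Omega=B_{2E}\bigl(\Omega_0\cup(\{1\}\times Q)\bigr)$, which has $O(n\log n)$ elements. Let $1=z_0,\dots,z_m$ be an $S$-path, and let $\eta$ be a path in $\widehat\A$ from $(1,p)$ to $(z_m,q)$. For $i\ge1$ with $(i+1)E\le m$, let $\eta_i$ be the subpath of $\eta$ from its first vertex with $f\ge f(z_{iE})-2D$ to its first vertex with $f\ge f(z_{iE})+D$. By the choice of $E$, these subpaths exist and each ends no later than the next begins. The origin of $\eta_i$ has $f\le f(z_{iE})-D$. By (\ref{angle}), $\eta_i$ contains a vertex $\zeta_i\in z_{iE}\Omega_0$. Put also $\zeta_0=(1,p)$.

For $0\le j\le m$, let $\xi_j=\zeta_i$, where $i$ is the largest index for which $\zeta_i$ is defined and $iE\le j$. Then $j-iE<2E$, so $\xi_j\in z_j\Omega$. The $\xi_j$ occur in order along $\eta$, as Lemma~\ref{omega} requires.
\end{proof}

The proof of Theorem~\ref{benois} used the size bound only for acyclic automata, together with the rationality of $S$ and of $S_H$ for cyclic subgroups $H$. The latter conditions hold for geodesics in a surface group, since cyclic subgroups are quasiconvex \cite{GS}. So in a surface group $n\log n$ is also the exact order of the worst-case number of vertices needed to recognize $S_X$, when $X$ is given by an acyclic automaton with $n$ vertices. We have not determined the order of $\beta_S$ for these groups when cycles are allowed, nor whether finite presentability can be dropped from Theorem~\ref{main}(vi).

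\end{document}
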